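# Corks, plugs and 1-handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit exotic pairs of closed simply connected 4-manifolds which have no homologically essential knot trace in common. The complement of every cork relating such a pair needs 1-handles. For suitable pairs, none of the corks and plugs of Akbulut and Yasui relates the two manifolds, with either orientation. If a disjoint union of these objects does relate them, then some closed simply connected 4-manifold needs 1-handles.

## 1. Introduction

Akbulut and Yasui [AY] studied two sequences of corks, $W_n$ and the positrons $\overline W_n$, together with a family of plugs $W_{m,n}$. The first cork $W_1$ is the one found in [A]. Their starting point was the following theorem.

**Theorem 1.1** ([M], [CFHS]). *Any two homeomorphic closed simply connected smooth 4-manifolds differ by regluing a compact contractible submanifold by an involution of its boundary.*

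They asked whether their three families account for all exotic structures. They also raised the question whether the least numbers of 1- and 3-handles can be nonzero for a closed simply connected 4-manifold (Problem 4.18 of [K1]).

Ladu [L] showed that no $W_n$ is universal. Building on Morgan and Szabó [MS], he also showed that there is no universal cork for manifolds with boundary. Yasui [Y] showed that, when $b^+\equiv b^-\equiv 3 \pmod 4$, a closed simply connected 4-manifold without 1-handles has even Seiberg–Witten invariants for one of its orientations.

Here we connect the two questions. The complement of a cork can always be chosen simply connected [K2], and one may hope to choose it without 1-handles. We show that this is impossible, even for the topological manifold $\#_3S^2\times S^2$. The reason is that the two smooth structures may share no essential 2-handle at all. The same fact rules out all the plugs $W_{m,n}$. With a further argument for the positrons, we get closed simply connected pairs which no member of the three families relates.

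This falls short of the two problems behind the paper. We do not prove that there is no universal cork for closed simply connected 4-manifolds. Nor do we exhibit a closed simply connected 4-manifold which needs 1-handles; for that we have only the conditional Theorem 4.3. The proofs are short and rest on two earlier ideas: Yasui's construction of a sphere from two copies of a 2-handle [Y], and Ladu's use of pairs which are detected in opposite orientations [L].

Section 2 proves the result on 1-handles, and Section 3 treats the three families. Section 4 gives the examples and the relation with Problem 4.18. Section 5 contains some remarks.

## 2. Corks, plugs and knot traces

Manifolds are smooth, compact, connected and oriented, and embeddings preserve orientation. We write $-X$ for $X$ with the reversed orientation. The bar in $\overline W_n$ does not denote orientation reversal. Homology has integer coefficients.

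**Definition 2.1.** A *twist* is a simply connected 4-manifold $A$ with connected boundary, together with an orientation-preserving involution $\tau$ of $\partial A$. It *relates* $X$ and $X'$ if $X=N\cup A$ and $X'\cong N\cup_\tau A$. We call $N$ the *complement*.

This includes all contractible corks and the plugs $W_{m,n}$. A twist preserves $\pi_1$, the Euler characteristic and the signature.

**Definition 2.2.** For a knot $K\subset S^3$, the *trace* $K^a$ is $B^4$ with a 2-handle attached along $K$ with framing $a$. An embedding $N\subset X$ is *essential* if $H_2(N)\to H_2(X)$ is nonzero.

**Definition 2.3.** A closed simply connected 4-manifold is *detected* if $b^+\equiv3\pmod4$ and one of its Seiberg–Witten invariants is odd. A pair $(X,X')$ is *opposite* if both $X$ and $-X'$ are detected.

**Remark 2.4.** We use three known facts about closed simply connected manifolds with $b^+\equiv3\pmod4$.

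1. Symplectic manifolds are detected [T].
2. $X$ is detected if and only if $X\#\overline{\mathbf{CP}}^2$ is detected. This is the blow-up formula [FS].
3. A class with odd invariant has a zero-dimensional moduli space [KNY]. It therefore comes from an almost complex structure.

**Theorem 2.5.** *Let $(X,X')$ be an opposite pair.*

1. *Suppose $K^a$ embeds in $X$ and $K^b$ embeds in $X'$, and at least one of the embeddings is essential. Then $a<b$.*
2. *Suppose $N$ embeds in both $X$ and $X'$, and at least one of the embeddings is essential. Then every handle decomposition of $N$ has a 1-handle.*
3. *If a cork relates $X$ and $X'$, then its complement needs 1-handles. If a plug with nonzero intersection form relates them, then the plug needs 1-handles.*

The proof uses the next lemma. It is well known (compare [Y]), and we include the argument.

**Lemma 2.6.** *If $X_1$ and $X_2$ are detected, then $X_1\#X_2$ contains no smoothly embedded sphere $S$ with $[S]\ne0$ and $S\cdot S\ge0$.*

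*Proof.* A *monopole class* is the first Chern class of a spin$^c$ structure whose Seiberg–Witten equations have a solution for every metric. By Remark 2.4(3) and Bauer's connected sum theorem [B], the manifold $X_1\#X_2\#k\overline{\mathbf{CP}}^2$ has a nonzero stable cohomotopy invariant for each $k\ge0$. Hence it has a monopole class (see [IL]).

Suppose $S$ exists. Blow up points of $S$ until its square is zero, and blow up one more point away from $S$. Call the result $Z$, keep the name $S$ for the proper transform, and let $e$ be the last exceptional class. The classes $e$ and $[S]$ are linearly independent. Let $c$ be a monopole class of $Z$.

For $j\geq 0$, tube the last exceptional sphere to $j$ parallel copies of $S$. This gives a sphere of square $-1$ in the class $e_j=e+j[S]$. Reflection in such a sphere is induced by an orientation-preserving diffeomorphism. Thus each
$$c_j=c+2(c\cdot e_j)\,e_j$$
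is a monopole class, and $c_j^2=c^2$. Since $c$ is characteristic, $c\cdot e_j$ is odd. So the $c_j$ are pairwise distinct.

Now fix a metric on $Z$. The a priori bound for solutions of the Seiberg–Witten equations bounds the self-dual part of every monopole class. As $c_j^2$ is constant, the anti-self-dual parts of the $c_j$ are bounded too. There are thus only finitely many $c_j$, a contradiction. ∎

*Proof of Theorem 2.5.* (1) Remove the interior of the 0-handle of $K^a$ from $X$, and that of $K^b$ from $X'$. In each punctured manifold, the core of the 2-handle is a properly embedded disk with boundary $K$. Reverse the orientation of the second manifold, and glue the two by the identity of $S^3$. The result is $X\#(-X')$, and the two disks form a smooth sphere $S$.

The self-intersection of $S$ is $a-b$. Up to sign, the two components of $[S]$ in $H_2(X)\oplus H_2(X')$ are the images of the generators of the two traces. So $[S]\neq0$, and Lemma 2.6 gives $a-b<0$.

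(2) Suppose $N$ has a handle decomposition without 1-handles. Since $N$ is connected, there is only one 0-handle. Each 2-handle forms a trace together with this 0-handle, and the classes of these traces generate $H_2(N)$. One of them is therefore essential in $X$ or in $X'$. This trace embeds in both manifolds with the same framing, contrary to (1).

(3) The complement of a cork embeds in both manifolds and carries all of $H_2(X)$. This group is nonzero because $b^+(X)\geq3$. A plug also embeds in both manifolds, and the embeddings are essential if its intersection form is nonzero. Now apply (2). ∎

## 3. Positive twists

**Definition 3.1.** A twist is *positive* if, whenever it relates closed simply connected manifolds $Z$ and $Z'$, the manifold $-Z$ is detected exactly when $-Z'$ is. A twist $(A,\tau)$ is *negative* if $(-A,\tau)$ is positive.

Thus a negative twist preserves the property of being detected.

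**Theorem 3.2.** *With the orientations of* [AY], *the twists $W_n$ and $\overline W_n$ $(n\ge1)$ and $W_{m,n}$ $(m\ge1,\ n\ge2)$ are all positive.*

The case of $W_n$ is due to Ladu [L, Section 3]. He shows that twisting along $-W_n$ preserves the mod 2 Seiberg–Witten invariants of closed simply connected manifolds with $b^+\ge2$. The other two cases are Lemmas 3.3 and 3.5.

**Lemma 3.3.** *If $W_{m,n}$ embeds in a closed simply connected manifold $Z$, then $-Z$ is not detected. In particular $W_{m,n}$ is positive.*

*Proof.* The manifold $W_{m,n}$ has one 1-handle and two 2-handles. One of the 2-handles is attached along a meridian of the dotted circle, so it cancels the 1-handle. Thus $W_{m,n}$ is a trace. Its intersection form is $\langle-2n-mn^2\rangle$ [AY, Section 2], so every embedding of it is essential.

By [AY, Theorem 3.4(2)], $W_{m,n}$ embeds in $E=E(2k)\#m\overline{\mathbf{CP}}^2$, where $k=\lfloor n/2\rfloor$. The manifold $E$ is symplectic with $b^+=4k-1$, so it is detected. If $-Z$ were detected, then $(E,Z)$ would be an opposite pair with a common essential trace. This contradicts Theorem 2.5(1).

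If the twist relates $Z$ and $Z'$, then both contain $W_{m,n}$. So neither $-Z$ nor $-Z'$ is detected. ∎

Now let $L=L_0\cup L_1$ be a link of two unknots. Let $C_i$ be the handlebody with a dot on $L_i$ and framing $0$ on the other component. Both $\partial C_0$ and $\partial C_1$ are identified with the $(0,0)$-surgery on $L$.

**Lemma 3.4.** *Let $H=H_0\cup H_1$ be a Hopf link, and let $\gamma$ be a $k$-component link in its complement such that $H_0\cup\gamma$ and $H_1\cup\gamma$ are both unlinks. Suppose $L$ is obtained from $H$ by blowing down $\gamma$, with all framings $+1$. Then the identification of the boundaries extends to a diffeomorphism*
$$C_0\#k\mathbf{CP}^2\cong C_1\#k\mathbf{CP}^2 .$$

*Proof.* Let $T_i$ be the handlebody with a dot on $H_i$, framing $0$ on the other component of $H$, and framing $+1$ on each component of $\gamma$.

The components of $\gamma$ bound disjoint disks which miss the dotted circle, so we can blow them down. They have linking number zero with both components of $H$, so the framing $0$ does not change. Hence $T_i\cong C_i\#k\mathbf{CP}^2$. On the boundary, this is the identification of the surgery on $H\cup\gamma$ with the surgery on $L$.

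On the other hand, the two handles given by $H$ cancel, for either position of the dot. So $T_0$ and $T_1$ are obtained from the same cobordism, made of the 2-handles along $\gamma$, by filling its incoming 3-sphere with a 4-ball. Every diffeomorphism of $S^3$ extends over $B^4$ [C]. The identity of the cobordism therefore extends to a diffeomorphism $T_0\to T_1$. ∎

**Lemma 3.5.** *The positrons $\overline W_n$ are positive.*

*Proof.* We use the description of positrons by Whitehead multiples in [AM]. Take an odd number of parallel meridians of the dotted circle, with alternating orientations, and join consecutive ones by short bands. The attaching circle of the 2-handle is obtained by giving each band one left-handed full twist, which forms a positive clasp. The twist exchanges the dot and the $0$.

Let $H_0$ be the dotted circle, and let $H_1$ be the band sum made with untwisted bands. Then $H_1$ is isotopic to a meridian of $H_0$, so $H_0\cup H_1$ is a Hopf link. Let $\gamma$ consist of one small circle around each band.

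The circles of $\gamma$ bound disjoint disks missing $H_0$, so $H_0\cup\gamma$ is an unlink. The parallel meridian disks and the bands form a disk bounded by $H_1$ which misses $\gamma$. So $H_1\cup\gamma$ is an unlink too. Blowing down $\gamma$ with framings $+1$ restores the twists in the bands, and Lemma 3.4 applies.

Thus, if $\overline W_n$ relates $Z$ and $Z'$, then $Z\#k\mathbf{CP}^2\cong Z'\#k\mathbf{CP}^2$ for some $k$. Reverse the orientations and apply Remark 2.4(2). ∎

## 4. Examples

We first give small pairs to which Theorem 2.5 applies.

**Theorem 4.1.** *Each of $\#_3S^2\times S^2$ and $\#_3(\mathbf{CP}^2\#\overline{\mathbf{CP}}^2)$ is homeomorphic to infinitely many exotic pairs with the following property: the complement of every cork relating the pair needs 1-handles.*

*Proof.* Baykur [Ba, Theorem 1] constructs infinitely many pairwise nondiffeomorphic symplectic manifolds in each of these homeomorphism classes. After passing to a subsequence $X_1,X_2,\dots$, no two are diffeomorphic with either orientation. Both topological manifolds admit orientation-reversing homeomorphisms. So, for $i\ne j$, the pair $(X_i,-X_j)$ is exotic. It is opposite by Remark 2.4(1), and Theorem 2.5(3) applies. ∎

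The next pairs answer the question of Akbulut and Yasui about their three families.

**Theorem 4.2.** *Let $s$ be a positive multiple of $4$. For all sufficiently large $r\equiv3\pmod4$, there is an opposite pair $(X,X')$ of nondiffeomorphic manifolds, both homeomorphic to $(r+s)\mathbf{CP}^2\#r\overline{\mathbf{CP}}^2$, with the following properties.*

1. *No twist along $\pm W_n$, $\pm\overline W_n$ or $\pm W_{m,n}$ relates $X$ and $X'$.*
2. *No finite sequence of twists along $W_n$, $\overline W_n$ and $W_{m,n}$ leads from $X$ to $X'$. The same holds for $-W_n$, $-\overline W_n$ and $-W_{m,n}$.*

*Proof.* For each $\sigma\ge0$ and all sufficiently large odd $b$, there is a closed simply connected symplectic 4-manifold with signature $\sigma$ and $b^+=b$ [AHP]. Choose such a manifold $Z_1$ with $(b^+,\sigma)=(r+s,s+1)$, and another, $Z_2$, with $(b^+,\sigma)=(r,0)$. Put
$$X=Z_1\#\overline{\mathbf{CP}}^2,\qquad X'=-\big(Z_2\#s\overline{\mathbf{CP}}^2\big).$$
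Both have odd intersection forms, with $b^+=r+s$ and $b^-=r$. So they have the stated homeomorphism type [F]. By Remark 2.4, $X$ and $-X'$ are detected.

Each of $-X$ and $X'$ contains a sphere of square $+1$. By Lemma 2.6, applied to the sum with any detected manifold, neither is detected. So there is no orientation-preserving diffeomorphism from $X$ to $X'$. There is no orientation-reversing one because the signature is nonzero.

A sequence of negative twists starting at $X$ ends at a detected manifold, so it does not end at $X'$. A sequence of positive twists starting at $X$ ends at a manifold $Z$ for which $-Z$ is not detected, so it does not end at $X'$ either. Theorem 3.2 now gives (2), and (1) is a special case. ∎

This leaves open what happens when the two orientations are mixed. For disjoint twists, that question leads to Problem 4.18.

**Theorem 4.3.** *Let $(X,X')$ be an opposite pair. Suppose $X'$ is obtained from $X$ by twisting along finitely many disjoint submanifolds, each of which is a positive or a negative twist. Then there is a closed simply connected 4-manifold $Z$ with the following properties.*

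1. *$Z$ has odd Seiberg–Witten invariants for both orientations.*
2. *No knot trace embeds essentially in $Z$.*
3. *Every handle decomposition of $Z$ has both 1-handles and 3-handles.*

*Proof.* Let $Z$ be obtained from $X$ by performing only the negative twists. Since $X$ is detected, so is $Z$. The remaining submanifolds lie in $Z$, and twisting along them gives $X'$. These twists are positive and $-X'$ is detected, so $-Z$ is detected. This proves (1).

The pair $(Z,Z)$ is now opposite. Theorem 2.5(1) gives (2), and Theorem 2.5(2) with $N=Z$ shows that $Z$ needs 1-handles. Turning a handle decomposition upside down shows that it also needs 3-handles. ∎

**Corollary 4.4.** *At least one of the following statements holds.*

1. *Some closed simply connected smooth 4-manifold needs 1-handles.*
2. *The pairs in Theorems 4.1 and 4.2 are not related by twisting along any finite disjoint union of copies of $\pm W_n$, $\pm\overline W_n$ and $\pm W_{m,n}$.*

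*Proof.* Combine Theorems 3.2 and 4.3. ∎

## 5. Further remarks

### 5.1. General remarks

**Remark 5.1.** Theorem 2.5(2) does not depend on the operation performed. Suppose one member of an opposite pair is obtained from the other by cutting and pasting. Then the untouched part contains no essential trace. For instance, it contains no essential sphere and no cusp neighborhood with essential fiber.

**Remark 5.2.** Disjointness is used in Theorem 4.3 only to perform the negative twists first. The conclusion also holds if $X'$ is obtained from $X$ by a sequence of negative twists followed by a sequence of positive twists. The argument gives nothing for the other order.

### 5.2. 1- and 3-handles

Simply connected 4-manifolds with boundary which contain no essential trace were known before; see Levine and Lidman [LL] and Hayden and Piccirillo [HP]. Theorem 2.5 shows that such manifolds cannot be avoided when one compares closed smooth structures. The complement in Theorem 2.5(3) becomes closed after a contractible piece is added. A positive answer to the following question would give a closed example.

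**Question 5.3.** Is there an opposite pair, and a cork $C$ relating it with complement $N$, such that $\partial C$ bounds a contractible manifold $C'$ for which both $N\cup C'$ and $-(N\cup C')$ are detected?
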